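\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\acou}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\Pf}{\op{Pf}}
\newcommand{\ind}{\op{ind}}
\newcommand{\Ch}{\op{Ch}}
\newcommand{\dom}{\op{dom}}
\newcommand{\re}{\op{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
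\newcommand{\cO}{\mathcal{O}}
\newcommand{\CM}{\varphi^{\mathrm{CM}}}
\newcommand{\Ans}{\varphi^{\mathrm{Ans}}}
\newcommand{\Mod}{\varphi^{\mathrm{mod}}}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\bint}{\Xint-}
\numberwithin{equation}{section}

\begin{document}

\title{Residue cocycle, local index formula, and CM cocycle for twisted spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponge and Wang expressed the index map of a finitely summable twisted spectral triple through its Connes-Chern character, and asked for a local representative of that character. We first construct one, assuming only the meromorphic continuation of certain zeta functions. For regular triples with simple poles we then bring it to Connes-Moscovici form. It becomes Moscovici's Ansatz plus two corrections, which vanish when the twist is trivial. Both results apply to all conformal Dirac spectral triples, including those of round spheres. The formulas involve commutators with $\log|D|$, and we prove that no universal formula built from integer powers of $D$, $|D|$ and the twist can replace them.
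\end{abstract}

\maketitle

\section{Introduction}
In a twisted spectral triple $(\cA,\cH,D)_\sigma$ the operators required to be bounded are the twisted commutators $[D,a]_\sigma=Da-\sigma(a)D$, where $\sigma$ is an automorphism of $\cA$. Connes and Moscovici~\cite{CM2} devised this notion to reach type III examples, such as the M\"obius group acting on a sphere. The main theorem of Ponge and Wang~\cite{PW} states that, in the $p$-summable case,
\begin{equation}\label{eq:PW}
\ind D_{\nabla^\cE}:=\tfrac12\left(\ind D^+_{\nabla^\cE}-\ind D^-_{\nabla^\cE}\right)=\acou{\Ch(D)_\sigma}{[\cE]}
\end{equation}
for every $\sigma$-connection $\nabla^\cE$ on a finitely generated projective module $\cE$.

The cocycles defining $\Ch(D)_\sigma$ use the operator trace, so (\ref{eq:PW}) is not a local formula. For ordinary spectral triples locality is achieved by the CM cocycle~\cite{CM1}, which is made of residues of zeta functions. The construction of twisted versions of that cocycle, and of Connes' Hochschild character formula, is left open in~\cite[\S7]{PW}. To our knowledge, the results available so far are the following.
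\begin{itemize}
\item Moscovici~\cite{Mo} proposed an Ansatz for the cocycle and treated twistings by scaling automorphisms. For the Hochschild character formula in a special case, see~\cite{FK}.
\item Ponge and Wang~\cite{PW2} treated conformal Dirac spectral triples by reduction to a trivial twist. This excludes round spheres. They note that it is unknown whether the Ansatz holds for conformal deformations of ordinary spectral triples.
\item Goffeng, Mesland and Rennie~\cite{GMR} found ungraded triples with nonzero index pairing for which the Ansatz vanishes. They considered a residue index formula implausible for such examples.
\end{itemize}

Our first aim is to upgrade (\ref{eq:PW}) to a local formula for an arbitrary twist. Theorem~\ref{thm:main} represents $\Ch(D)_\sigma$, and the Hochschild classes of its defining cocycles, by explicit residue cocycles. Beyond summability, its only hypothesis is the meromorphic continuation of certain zeta functions, with poles of any order. No smoothness, Lipschitz regularity, or invariance of the residue under $\sigma$ is needed. The theorem also computes the two indices in (\ref{eq:PW}) separately. For example, if $D$ is invertible, the poles are simple and $\cE=e\cA^m$, then
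\begin{equation*}
\ind D^\pm_{\nabla^\cE}=\Pf(\gamma_\pm q)+\sum_{1\le k<\frac{p+1}2}\bint\gamma_\pm\Big\{(e-\tfrac12)q^{2k-1}[\log D^2,e]+(\bar e-\tfrac12)q^{2k-1}[\log D^2,\bar e]\Big\}.
\end{equation*}
Here $q=D^{-1}[D,e]_\sigma$, $\bar e=e-q$, and $\gamma_\pm$ is the projection onto $\cH^\pm$. The numbers $\Pf X$ and $\bint X$ are the constant term and the residue of $\Tr(X|D|^{-2z})$ at $z=0$.

Our second aim is a cocycle that \emph{equals} the CM cocycle when $\sigma=\op{id}$. For regular triples with simple poles, Theorem~\ref{thm:CM} represents $\Ch(D)_\sigma$ by a cocycle whose components of positive degree are
\begin{equation*}
\CM_{2k}=\Ans_{2k}+\Mod_{2k}+(1-\sigma^*)[\beta_{2k}].
\end{equation*}
The first term is the Ansatz. The second is an explicit modular term, linear in a substitute for $\log\sigma^2$. The third is a universal combination of residues, which vanishes if the residue is $\sigma$-invariant. We verify the hypotheses of both theorems for every conformal Dirac spectral triple.

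One might hope to remove the logarithm by changing the coefficients of the Ansatz, or by adding terms of the same kind. Theorem~\ref{thm:nogo} shows that this is impossible. We also show that the Ansatz can fail for a conformal deformation of an ordinary spectral triple.

Several ingredients come from earlier work. The principle that the coboundary of a renormalized transgression cochain is a local representative of a Chern character is due to Perrot~\cite{Pe}. We apply it to the transgression cochains of~\cite{PW}. Formulas expressing the renormalized trace of a commutator through a logarithm (the Radul cocycle) are known in the presence of a pseudodifferential calculus. See~\cite{Ro} for multiple poles and~\cite{PR} for crossed products. Here there is no such calculus, and $[\log|D|,\cdot]$ does not lower orders, so we use the theorems of Hartogs and Bochner instead. The role of $\log|D|$ for twisted triples, and the use of exponentially growing eigenvalues in counterexamples, appear in~\cite{GMR}.

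Section~\ref{sec:review} collects the background, and Section~\ref{sec:zeta} contains the analysis of zeta functions. The local index formula is proved in Section~\ref{sec:main}, and its CM form in Section~\ref{sec:CM}. Section~\ref{sec:conformal} deals with conformal Dirac spectral triples, and Section~\ref{sec:nogo} with the counterexamples. Two algebraic lemmas from Section~\ref{sec:CM} are proved in the appendices.

\section{Twisted Spectral Triples and the Connes-Chern Character}\label{sec:review}
In this section, we fix notation and recall what we need from~\cite{CM2,PW}.

\subsection{Twisted spectral triples}
Let $\cH=\cH^+\oplus\cH^-$ have grading operator $\gamma$, and set $\gamma_\pm=\frac12(1\pm\gamma)$. A twisted spectral triple consists of a unital $*$-algebra $\cA$ acting on $\cH$ by even bounded operators, an automorphism $\sigma$ with $\sigma(a)^*=\sigma^{-1}(a^*)$, and an odd selfadjoint operator $D$ with compact resolvent. Each $a\in\cA$ must preserve $\dom D$, with $[D,a]_\sigma$ bounded.

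An idempotent $e\in M_m(\cA)$ gives Fredholm operators
\[
D^\pm_{e,\sigma}=\sigma(e)D:e(\dom D\cap\cH^\pm)^m\longrightarrow\sigma(e)(\cH^\mp)^m,
\]
and $\ind D_{e,\sigma}$ is half the difference of their indices. In~\cite{PW} the algebra is assumed closed under holomorphic functional calculus. It is shown there (\S5) that $\ind D^\pm_{\nabla^\cE}=\ind D^\pm_{e,\sigma}$ for every $\sigma$-connection on $\cE\simeq e\cA^m$. We need that assumption only when we mention $\sigma$-connections.

\emph{Throughout, $D$ is invertible and $D^{-1}\in\cL^p$ for some $p\ge1$.} For a non-invertible $D$, all hypotheses and formulas refer to the invertible double $\left(\begin{smallmatrix}D&1\\1&-D\end{smallmatrix}\right)$ over the unitization of $\cA$, where $a\in\cA$ acts as $a\oplus0$. The double has the same indices, and $\Ch(D)_\sigma$ is defined as the restriction of its character~\cite[\S7]{PW}.

Let $\cH_s$, $s\in\R$, be the Sobolev spaces with norms $\||D|^s\xi\|$. For $a\in\cA$ set
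\[
\bar a=D^{-1}\sigma(a)D,\qquad q(a)=a-\bar a=D^{-1}[D,a]_\sigma .
\]
We abbreviate $q(a_j)$ to $q_j$. The map $a\mapsto\bar a$ is a unital homomorphism. Since $q(a)$ is bounded from $\cH_0$ to $\cH_1$, H\"older's inequality gives $q(a)\in\cL^p(\cH_s)$ for $0\le s\le1$. Traces can be computed in an eigenbasis of $D$, so they do not depend on $s$.

\subsection{The Connes-Chern character}
Let $b$ be the Hochschild coboundary. On $n$-cochains we set
\[
T\varphi(a_0,\dots,a_n)=(-1)^n\varphi(a_n,a_0,\dots,a_{n-1}),\qquad B_0\varphi=\varphi(1,\cdot,\dots,\cdot).
\]
A cochain is \emph{normalized} if it vanishes whenever $a_j=1$ for some $j\ge1$. On normalized $n$-cochains, $B=(1+T+\dots+T^{n-1})B_0$. Put $\kappa_k=(-1)^kk!/(2k)!$. A finitely supported normalized even $(b+B)$-cocycle pairs with idempotents by
\[
\acou{\varphi}{e}=\op{tr}\#\varphi_0(e)+\sum_{k\ge1}\kappa_k^{-1}\op{tr}\#\varphi_{2k}(e-\tfrac12,e,\dots,e).
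\]
The result depends only on the class of $\varphi$. For $2N+1\ge p$ define
\[
\tau^\pm_{2N}(a_0,\dots,a_{2N})=\kappa_N\Tr(\gamma_\pm q_0\cdots q_{2N}).
\]
Then $\Ch(D)_\sigma\in\op{HP}^0(\cA)$ is the class of $\frac12(\tau^+_{2N}-\tau^-_{2N})$.

\begin{lemma}[cf.~\cite{CM2,PW}]\label{lem:index}
If $2N\ge p$, then $\ind D^\pm_{e,\sigma}=\Tr\big(\gamma_\pm q(e)^{2N+1}\big)=\acou{\tau^\pm_{2N}}{e}$.
\end{lemma}
\begin{proof}
Composing $D^\pm_{e,\sigma}$ with $D^{-1}$ gives $\bar ee:e(\cH_1^\pm)^m\to\bar e(\cH_1^\pm)^m$, which has the same index. With $q=q(e)$, the operator $q^2$ commutes with $e$ and $\bar e$, and we have $e-e\bar ee=eq^2$ and $\bar e-\bar ee\bar e=\bar eq^2$. H\"ormander's trace formula for the index (recalled in~\cite[\S7]{PW}) then gives $\Tr(\gamma_\pm eq^{2N})-\Tr(\gamma_\pm\bar eq^{2N})$.
\end{proof}

\section{Zeta Functions of Commutators}\label{sec:zeta}
In this section, we express the renormalized trace of a commutator by residues, without any smoothness assumption.

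Set $\Delta=D^2$. Let $\cO$ be the algebra of even bounded operators on $\cH$ that preserve $\dom D$. It contains $\gamma$ and all the $a$ and $\bar a$. By the closed graph theorem and interpolation, each $Y\in\cO$ is bounded on $\cH_s$, uniformly for $0\le s\le1$. \emph{From now on we let $\cO$ act on $\cH_{1/2}$.} On that space the operators
\[
Y_w=\Delta^{-w}Y\Delta^{w},\qquad|\re w|<\tfrac14,
\]
form a bounded holomorphic family. Its Taylor series is $\sum_l\frac{(-w)^l}{l!}\delta^l(Y)$, where $\delta=[\log\Delta,\cdot]$. In particular, each $\delta^l(Y)$ is bounded on $\cH_{1/2}$. For $X$ bounded on $\cH_{1/2}$ we put
\[
\zeta(X;z)=\Tr(X\Delta^{-z}),\qquad\re z>p/2.
\]

\begin{definition}\label{def:cont}
A unital subalgebra $\cB\subset\cO$ has the \emph{continuation property} if, for all $X,Y\in\cB$, there are $\epsilon\in(0,\frac14)$ and a holomorphic function $h\not\equiv0$ on $\{\re z>-\epsilon\}$ such that, for each $w$ with $|\re w|<\epsilon$, the function $h(z)\zeta(XY_w;z)$ extends holomorphically to $\{\re z>-\epsilon\}$. The property is \emph{simple} if $h$ can always be chosen with at most a simple zero at $0$.
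\end{definition}

\begin{remark}
Take an ordinary spectral triple that is regular in the sense of~\cite{CM1}, and let $\cB$ be generated by $\gamma$ and the $D^maD^{-m}$, $m\in\Z$. Then $Y_w\sim\sum_j\binom{-w}{j}\op{ad}(\Delta)^j(Y)\Delta^{-j}$ modulo operators of arbitrarily negative order~\cite[Appendix~B]{CM1}, and every term lies in $\cB$. So in this case Definition~\ref{def:cont} only asks that each $\zeta(X;z)$, $X\in\cB$, continue meromorphically to some half-plane $\{\re z>-\epsilon\}$.
\end{remark}

When $\zeta(X;z)$ continues meromorphically to such a half-plane, we write $\Pf X$ for its constant term at $0$, and
\[
\bint_lX=\op{Res}_{z=0}z^l\zeta(X;z)\quad(l\ge0),\qquad\bint X=\bint_0X.
\]
If $X$ is trace class, then $\zeta(X;z)\to\Tr X$ as $z\downarrow0$, so $\Pf X=\Tr X$ and all the $\bint_lX$ vanish. This is the sense in which residues are local.

\begin{proposition}\label{prop:comm}
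Suppose that $\cB$ has the continuation property, and let $X,Y\in\cB$. Then the functions $\zeta(X\delta^l(Y);z)$ continue meromorphically to a half-plane containing $0$, with pole orders at $0$ bounded independently of $l$. Moreover,
\begin{equation}\label{eq:comm}
\Pf[X,Y]=\sum_{l\ge1}\frac{(-1)^{l-1}}{l!}\bint_{l-1}X\delta^l(Y),
\end{equation}
and the sum is finite. If the property is simple, then $\Pf[X,Y]=\bint X\delta(Y)$ and $\bint$ is a trace on $\cB$.
\end{proposition}
\begin{proof}
Take $\epsilon$ and $h$ as in Definition~\ref{def:cont}. Consider the following convex tubes in $\C^2$:
\[
\Omega_1=\{\re z>p/2,\ -\epsilon<\re w<\re z+\epsilon\},\qquad\Omega_2=\{\re z>-\epsilon,\ |\re w|<\epsilon\}.
\]
On $\Omega_1$ define
\[
Z(z,w)=\begin{cases}\zeta(XY_w;z)&\text{if }|\re w|<\epsilon,\\
\Tr(X\Delta^{-w}Y\Delta^{w-z})&\text{if }0<\re w<\re z,\\
\zeta(YX_{z-w};z)&\text{if }|\re(z-w)|<\epsilon.\end{cases}
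\]
Each expression is holomorphic. For the second one, use H\"older's inequality with exponents $\re z/\re w$ and $\re z/\re(z-w)$. The first and third regions are disjoint, and the expressions agree on the other overlaps by cyclicity of the trace. Note that $Z(z,0)=\zeta(XY;z)$ and $Z(z,z)=\zeta(YX;z)$.

We use Hartogs' lemma~\cite[Lemma~2.2.11]{Ho} in the following form. Let $U_0\subset U$ be concentric discs and let $V\subset\C$ be open. A function on $U\times V$ which is holomorphic on $U_0\times V$, and holomorphic on $U$ for each fixed point of $V$, is holomorphic. The half-plane $\{\re z>-\epsilon\}$ is a union of discs centered in $\{\re z>p/2\}$. Hence $h(z)Z(z,w)$ extends holomorphically to $\Omega_1\cup\Omega_2$.

By Bochner's theorem~\cite[Theorem~2.5.10]{Ho}, a holomorphic function on a connected tube extends to its convex hull. Let $G$ be the extension of $hZ$. The convex hull of $\Omega_1\cup\Omega_2$ contains the whole diagonal $\{(z,z):\re z>-\epsilon\}$. By analytic continuation, on $\{\re z>-\epsilon\}$ we have
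\[
G(z,z)=h(z)\zeta(YX;z),\qquad\partial_w^lG(z,0)=(-1)^lh(z)\zeta(X\delta^l(Y);z).
\]
The second identity proves the first assertion. Now expand $G$ in powers of $w$ near $(0,0)$ and set $w=z$. For small $z\neq0$ this gives
\[
\zeta([X,Y];z)=\frac{G(z,0)-G(z,z)}{h(z)}=\sum_{l\ge1}\frac{(-1)^{l-1}}{l!}z^l\zeta(X\delta^l(Y);z).
\]
Taking constant terms yields (\ref{eq:comm}). In the simple case the right-hand side is regular at $0$, and only the term $l=1$ contributes to its value there.
\end{proof}

\section{Residue Cocycle and Local Index Formula}\label{sec:main}
In this section, we construct the residue cocycle. The first step is algebraic.

\subsection{Transgression}
Let $a\mapsto a$ and $a\mapsto\bar a$ be any two unital homomorphisms from an algebra $\cA$ to an algebra $\cB$, and let $q(a)=a-\bar a$. Let $\omega$ be any linear form on $\cB$, and set $R(X,Y)=\omega([X,Y])$. For $k\ge1$ define normalized cochains by
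\begin{align*}
\mu_{2k}(a_0,\dots,a_{2k})&=\kappa_k\big\{R(a_0q_1\cdots q_{2k-1},a_{2k})+R(\bar a_0q_1\cdots q_{2k-1},\bar a_{2k})\big\},\\
\nu_{2k}(a_0,\dots,a_{2k})&=\frac{\kappa_k}{2k+1}\sum_{j=1}^{2k}R(q_0\cdots q_{j-1},q_j\cdots q_{2k}),\\
\eta_{2k-1}(a_0,\dots,a_{2k-1})&=\kappa_k\,\omega\big((a_0+\bar a_0)q_1\cdots q_{2k-1}\big).
\end{align*}
We also put $\nu_0=0$, $\eta_{-1}=0$ and $\theta_{2k}=\kappa_k\omega(q_0\cdots q_{2k})$ for $k\ge0$. Finally, set
\begin{equation}\label{eq:phi}
\varphi_0=\theta_0,\qquad\varphi_{2k}=\mu_{2k}-\nu_{2k}\quad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:trans}
We have $b\eta_{2k-1}=\theta_{2k}-\mu_{2k}$ for $k\ge1$, and $B\eta_{2k+1}=\nu_{2k}-\theta_{2k}$ for $k\ge0$. Consequently, for all $k\geq0$,
\[
\varphi_{2k}=-b\eta_{2k-1}-B\eta_{2k+1}\qquad\text{and}\qquad b\varphi_{2k}+B\varphi_{2k+2}=0.
\]
\end{lemma}
\begin{proof}
Set $a'_j=a_j$ for odd $j$ and $a_j'=\bar a_j$ for even $j$. Then $q(a_ja_{j+1})=a_j'q_{j+1}+q_ja'_{j+1}$. Let $X=a_0q_1\cdots q_{2k-1}$, and let $t_j$ be the product $a_0q_1\cdots q_{2k}$ with $q_j$ replaced by $a_j'$. The Hochschild coboundary of $\omega(X)$ is the value of $\omega$ on
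\[
t_1+\sum_{j=1}^{2k-1}(-1)^j(t_j+t_{j+1})+a_{2k}X=a_{2k}X-X\bar a_{2k}=Xq_{2k}-[X,a_{2k}].
\]
For $X'=\bar a_0q_1\cdots q_{2k-1}$, the same computation with the parities exchanged gives $-X'q_{2k}-[X',\bar a_{2k}]$. Adding the two results proves the first identity.

Next, $B_0\eta_{2k+1}=2\kappa_{k+1}\omega(q_0\cdots q_{2k})$ and $2\kappa_{k+1}=-\kappa_k/(2k+1)$. Moreover,
\[
\omega(q_j\cdots q_{2k}q_0\cdots q_{j-1})=\omega(q_0\cdots q_{2k})-R(q_0\cdots q_{j-1},q_j\cdots q_{2k}).
\]
Summing over $j$ proves the second identity. The rest follows from (\ref{eq:phi}) and $(b+B)^2=0$.
\end{proof}

\subsection{The local index formula}
We return to a twisted spectral triple. Let $\cB$ be the algebra generated by $\gamma$ and the operators $a$ and $\bar a$. If $\cB$ has the continuation property, we denote by $\varphi^\pm$ and $\mu^\pm$ the cochains obtained from $\omega(X)=\Pf(\gamma_\pm X)$. By Proposition~\ref{prop:comm}, the corresponding bilinear forms are
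\begin{equation}\label{eq:R}
R^\pm(X,Y)=\sum_{l\ge1}\frac{(-1)^{l-1}}{l!}\bint_{l-1}\gamma_\pm X\delta^l(Y).
\end{equation}
Thus all components of positive degree are finite sums of residues.

\begin{theorem}\label{thm:main}
Let $(\cA,\cH,D)_\sigma$ be a $p$-summable twisted spectral triple such that $\cB$ has the continuation property. Let $N$ be an integer with $2N+1\ge p$.
\begin{enumerate}
\item We have $\varphi^\pm_{2k}=0$ for $k>N$, and $\varphi^\pm$ is a normalized $(b+B)$-cocycle cohomologous to $\tau^\pm_{2N}$. In particular, $\varphi=\frac12(\varphi^+-\varphi^-)$ represents $\Ch(D)_\sigma$.
\item If $N\ge1$, the Hochschild class of $\tau_{2N}^\pm$ is represented by the residue cocycle $\mu^\pm_{2N}$.
\item For every idempotent $e\in M_m(\cA)$, with $q=q(e)$, we have
\[
\ind D^\pm_{e,\sigma}=\acou{\varphi^\pm}{e}=\Pf(\gamma_\pm q)+\sum_{k=1}^N\Big\{R^\pm\big((e-\tfrac12)q^{2k-1},e\big)+R^\pm\big((\bar e-\tfrac12)q^{2k-1},\bar e\big)\Big\}.
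\]
This number is also $\ind D^\pm_{\nabla^\cE}$ for every $\sigma$-connection on $\cE\simeq e\cA^m$.
\end{enumerate}
\end{theorem}
\begin{proof}
A product of at least $p$ operators $q_j$ is trace class, and $\Pf$ agrees with $\Tr$ on trace class operators. Hence $\nu^\pm_{2k}=0$ and $\theta^\pm_{2k}=\tau^\pm_{2k}$ for $k\ge N$, while $\mu^\pm_{2k}=0$ for $k>N$. Lemma~\ref{lem:trans} now shows that $\varphi^\pm$ is a finitely supported cocycle and that
\[
\varphi^\pm=\tau^\pm_{2N}-(b+B)(\eta^\pm_1+\dots+\eta^\pm_{2N-1}),\qquad\mu^\pm_{2N}=\tau^\pm_{2N}-b\eta^\pm_{2N-1}\quad(N\geq1).
\]
This proves (1) and (2). Taking $N$ large and applying Lemma~\ref{lem:index} gives $\ind D^\pm_{e,\sigma}=\acou{\varphi^\pm}{e}$. The cochains $\nu^\pm_{2k}$ do not contribute to this pairing, because $q(e-\frac12)=q$ and powers of $q$ commute. The remaining terms are those in (3).
\end{proof}

\begin{remark}
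The method also covers ungraded triples for which the $[|D|,a]_\sigma$ are bounded. Let $F=D|D|^{-1}$. Then $da=[F,a]$ is bounded from $\cH_0$ to $\cH_1$. Assume the continuation property for the algebra generated by $\cA$ and $F$, and let $R(X,Y)$ be given by (\ref{eq:comm}). For $n=2k+1$ put
\begin{gather*}
\eta_{n-1}=\Pf(a_0da_1\cdots da_{n-1}F),\qquad\theta_n=\Pf(da_0\cdots da_nF),\\
\mu_n=R(a_0da_1\cdots da_{n-1}F,a_n),\qquad\nu_n=\sum_{j=1}^nR(da_0\cdots da_{j-1},da_j\cdots da_nF).
\end{gather*}
Since $F\,da=-da\,F$ and $\Pf(FXF)=\Pf X$, we get $b\eta_{n-1}=\mu_n-\frac12\theta_n$ and $B\eta_{n+1}=(n+1)\theta_n-\nu_n$. As above, the residue cochains $\frac1{4^kk!}\big(\mu_n-\frac1{2(n+1)}\nu_n\big)$ then form a cocycle cohomologous to $\frac1{2\cdot4^kk!}\theta_n$ for large $n$. Up to normalization, the latter is Connes' character~\cite{Co} of $(\cH,F)$.
\end{remark}

\section{The CM Cocycle of a Twisted Spectral Triple}\label{sec:CM}
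In this section, we change $\varphi$ by a universal coboundary so as to reach Connes-Moscovici form.

\subsection{Regularity, the Ansatz, and the modular term}
Following~\cite{Mo}, consider the unital homomorphisms $\alpha^m(a)=D^m\sigma^{-m}(a)D^{-m}$, $m\in\Z$. For a Laurent polynomial $f=\sum f_mr^m$ write $f\cdot a=\sum f_m\alpha^m(a)$. Then
\begin{equation}\label{eq:shift}
\bar a=r^{-1}\cdot a,\qquad q(a)=(1-r^{-1})\cdot a,\qquad(r^mf)\cdot a=D^m\big(f\cdot\sigma^{-m}(a)\big)D^{-m}.
\end{equation}
An operator has \emph{order} $\le t$ if it is bounded from $\cH_{s+t}$ to $\cH_s$ for every $s$. Operators of order $\le-p$ are trace class.

\begin{definition}
The triple is \emph{regular} if there is an integer $J\ge2$ such that, for every $a\in\cA$, the operators $a$ and $[D,a]_\sigma$ have order $\le0$ and $(r^2-1)^J\cdot a$ has order $\le-p$. In this case $\cB^\infty$ denotes the algebra generated by $\gamma$ and all the $\alpha^m(a)$.
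\end{definition}

Ordinary spectral triples that are regular in the sense of~\cite{CM1} satisfy this, since for them $(r^2-1)^J\cdot a=\op{ad}(\Delta)^J(a)\Delta^{-J}$. In contrast with the notion of regularity in~\cite{MY}, no extension of $\sigma$ beyond $\cA$ is involved.

In the rest of this section the triple is regular and $\cB^\infty$ has the simple continuation property. Put
\[
[D,a]^{(m)}_\sigma=\sum_{j=0}^m(-1)^j\binom mjD^{2m-2j}[D,\sigma^{2j}(a)]_\sigma D^{2j}.
\]
For even $n\ge2$, the Ansatz of~\cite[\S2]{Mo} is
\begin{equation}\label{eq:ansatz}
\Ans_n(a_0,\dots,a_n)=\sum_{m_1,\dots,m_n\ge0}c_{n,m}\bint\gamma a_0[D,\sigma^{-l_1}(a_1)]_\sigma^{(m_1)}\cdots[D,\sigma^{-l_n}(a_n)]^{(m_n)}_\sigma D^{-l_n},
\end{equation}
where $l_j=2(m_1+\dots+m_j)+j$ and
\[
c_{n,m}=\frac{(-1)^{|m|}\,\Gamma(|m|+n/2)}{m_1!\cdots m_n!\,(m_1+1)(m_1+m_2+2)\cdots(|m|+n)}.
\]
By (\ref{eq:shift}), with $l_0=0$, the operator in (\ref{eq:ansatz}) equals
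\begin{equation}\label{eq:word}
\gamma a_0\prod_{j=1}^n\Big(\big(r^{l_{j-1}}(r-1)(r^2-1)^{m_j}\big)\cdot a_j\Big).
\end{equation}
It is trace class if some $m_j\ge J$ or if $n\ge p$. So only finitely many terms are nonzero.

Next let $L=\sum_{j=1}^{J-1}\frac{(-1)^{j-1}}j(r^2-1)^j$, a Taylor polynomial of $\log r^2$. Define
\[
\partial a=\delta(a)-L\cdot a,\qquad\bar\partial a=D^{-1}\partial(\sigma(a))D=\delta(\bar a)-(r^{-1}L)\cdot a.
\]
Proposition~\ref{prop:conformal} illustrates why $\partial$ should be thought of as $\log\sigma^2$. For $k\ge1$ the \emph{modular term} is
\begin{multline*}
\Mod_{2k}(a_0,\dots,a_{2k})=\frac{\kappa_k}2\bint\gamma\Big\{a_0q_1\cdots q_{2k-1}\,\partial a_{2k}+\bar a_0q_1\cdots q_{2k-1}\,\bar\partial a_{2k}\\
-\sum_{j=1}^{2k}\frac j{2k+1}\,q_0\cdots q_{j-1}(\partial a_j-\bar\partial a_j)q_{j+1}\cdots q_{2k}\Big\}.
\end{multline*}
These residues exist by Proposition~\ref{prop:comm}, since $X\delta(Y)Y'=X\delta(YY')-XY\delta(Y')$.

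\subsection{Universal residue cochains}
Let $\cF_n$ be the ring of formal functions of $(r_0,\dots,r_n)$ along $\{\pm1\}^{n+1}$, that is,
\[
\cF_n=\prod_{\varepsilon\in\{\pm1\}^{n+1}}\C[[r_0-\varepsilon_0,\dots,r_n-\varepsilon_n]].
\]
It is the completion of the ring of Laurent polynomials at the ideal generated by the $r_j^2-1$. On these rings we define $b$, $T$, $B_0$, $B$ and normalization by the same formulas as for cochains, with $r_j$ in place of $a_j$. A monomial determines a cochain by
\[
[r_0^{m_0}\cdots r_n^{m_n}](a_0,\dots,a_n)=\bint\gamma\,\alpha^{m_0}(a_0)\cdots\alpha^{m_n}(a_n).
\]
By regularity and (\ref{eq:shift}), the linear map $f\mapsto[f]$ kills the multiples of each $(r_j^2-1)^J$. It therefore extends to $\cF_n$. Put $v=r_0\cdots r_n$, and let $\sigma^*$ act on cochains by applying $\sigma$ to every argument. We have the following properties.
\begin{enumerate}
\item[(a)] The map $f\mapsto[f]$ commutes with $b$, $T$ and $B_0$, and preserves normalization. This holds because the $\alpha^m$ are unital homomorphisms and $X\mapsto\bint\gamma X$ is a trace on $\cB^\infty$.
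\item[(b)] If $f\in\cF_n$ is normalized and $n\ge p$, then $[f]=0$. Indeed, $f$ is divisible by $\prod_{j\ge1}(1-r_j^{-1})$, and each factor produces an operator of order $\le-1$.
\item[(c)] We have $[v^{-1}f]=-\sigma^*[f]$, by (\ref{eq:shift}) and the relation $D\gamma=-\gamma D$.
\end{enumerate}

We now express $\Ans$ and $\varphi$ in this language. Write $r_j=x_{j-1}/x_j$ and $y_j=x_j^2$. Functions of $r_1,\dots,r_n$ are then the same as functions of $x_0,\dots,x_n$ invariant under rescaling. For $n=2k\ge2$ set
\[
f_n=E_k[y_0,\dots,y_n]\prod_{j=1}^n(x_{j-1}-x_j),\qquad E_k(y)=\frac{(-1)^{k-1}}{k!}y^k\log y,
\]
where $E_k[y_0,\dots,y_n]$ is a divided difference. This function is invariant under rescaling, since divided differences of order $n$ kill $y^k$. We have $E_k^{(n)}(y)=\Gamma(k)y^{-k}$. Taking $x_n=1$, the Hermite-Genocchi formula gives
\[
E_k[y_0,\dots,y_n]=\int_{0\le s_1\le\dots\le s_n\le1}\frac{\Gamma(k)\,ds}{\big(1+\sum_js_j(y_{j-1}-y_j)\big)^{k}}=\sum_mc_{n,m}\prod_{j=1}^n(y_{j-1}-y_j)^{m_j}.
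\]
In addition, $\prod_j(x_{j-1}-x_j)(y_{j-1}-y_j)^{m_j}=\prod_jr_j^{l_{j-1}}(r_j-1)(r_j^2-1)^{m_j}$. Comparing with (\ref{eq:word}), we get
\begin{equation}\label{eq:f}
\Ans_{2k}=[f_{2k}].
\end{equation}

Similarly, with $u_j=1-r_j^{-1}$, set
\[
\ell_{2k}=\frac{\kappa_k}2\Big\{(1+r_0^{-1}r_{2k}^{-1})u_1\cdots u_{2k-1}\log r_{2k}^2-u_0\cdots u_{2k}\sum_{j=1}^{2k}\frac j{2k+1}\log r_j^2\Big\}.
\]
The cocycle $\varphi$ of Theorem~\ref{thm:main} is given by (\ref{eq:phi}) with $R(X,Y)=\frac12\bint\gamma X\delta(Y)$. Apply the Leibniz rule to $\delta(q_j\cdots q_{2k})$ and insert the definitions of $\partial$ and $\bar\partial$. As $L\equiv\log r^2$ modulo $(r^2-1)^J$, we obtain
\begin{equation}\label{eq:ell}
\varphi_{2k}=[\ell_{2k}]+\Mod_{2k},\qquad k\ge1.
\end{equation}

Both $f_{2k}$ and $\ell_{2k}$ are normalized. The operators $b$, $T$ and $B_0$ commute with multiplication by $v$, so they act on the quotients $\overline\cF_n=\cF_n/(1+v)$.

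\begin{lemma}\label{lem:descent}
In $\overline\cF_\bullet$ we have $Bf_2=B\ell_2=-\log r_1^2$ and, for $k\ge1$,
\[
bf_{2k}+Bf_{2k+2}=b\ell_{2k}+B\ell_{2k+2}=0.
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:descent}.\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $\psi_{2k}\in\overline\cF_{2k}$, $k\ge1$, be normalized, with $B\psi_2=0$ and $b\psi_{2k}+B\psi_{2k+2}=0$. Then there are normalized $\chi_{2k-1}\in\cF_{2k-1}$, $k\geq1$, such that $B\chi_1=0$ in $\cF_0$ and $\psi_{2k}=b\chi_{2k-1}+B\chi_{2k+1}$ in $\overline\cF_{2k}$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:acyclic}, where the $\chi_{2k-1}$ are constructed by an explicit recursion.\end{proof}

Apply Lemma~\ref{lem:acyclic} to $\psi=f-\ell$. Since $1+v^{-1}$ is not a zero divisor in any $\cF_n$, there are unique normalized elements $\beta_{2k}\in\cF_{2k}$ such that
\begin{equation}\label{eq:beta}
\ell_{2k}+b\chi_{2k-1}+B\chi_{2k+1}=f_{2k}+(1+v^{-1})\beta_{2k}.
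\end{equation}
They do not depend on the triple.

\subsection{The CM cocycle}

\begin{theorem}\label{thm:CM}
Let $(\cA,\cH,D)_\sigma$ be a regular $p$-summable twisted spectral triple such that $\cB^\infty$ has the simple continuation property. Then the cochains
\[
\CM_0(a)=\tfrac12\Pf\big(\gamma(a+\sigma(a))\big),\qquad\CM_{2k}=\Ans_{2k}+\Mod_{2k}+(1-\sigma^*)[\beta_{2k}]\quad(k\ge1)
\]
form a finitely supported normalized $(b+B)$-cocycle representing $\Ch(D)_\sigma$. In particular, $\ind D_{e,\sigma}=\acou{\CM}{e}$ for every idempotent $e$. When $\sigma=\op{id}$, this cocycle is the CM cocycle of~\cite{CM1}.
\end{theorem}
\begin{proof}
By (a) and (b), the cochain $[\chi]=\sum_k[\chi_{2k-1}]$ is normalized and finitely supported. By Theorem~\ref{thm:main}, the cocycle $\varphi+(b+B)[\chi]$ represents $\Ch(D)_\sigma$. Its components of positive degree are the $\CM_{2k}$, by (\ref{eq:f}), (\ref{eq:ell}), (\ref{eq:beta}) and (c). Its component of degree $0$ is $\frac12\Pf(\gamma(a-\bar a))$, since $B\chi_1=0$. This equals $\CM_0(a)$, because $\zeta(\gamma\bar a;z)=-\zeta(\gamma\sigma(a);z)$.

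Suppose that $\sigma=\op{id}$. Then $\CM_0$ and (\ref{eq:ansatz}) are the components of the CM cocycle. It remains to show that $\Mod=0$, and for this it suffices that $\partial a$ have order $\le-p$. With $y=r^2$, write $\log y-L=(y-1)^J\rho(y)$. The function $s\mapsto e^{s/2}\rho(e^s)$ is Schwartz, so $\rho(y)=\int_\R g(t)y^{it-1/2}dt$ for some integrable $g$. Comparing matrix coefficients in an eigenbasis of $\Delta$ gives
\[
\partial a=\int_\R g(t)\,\Delta^{it-\frac12}\big((r^2-1)^J\cdot a\big)\Delta^{\frac12-it}\,dt.
\]
The conjugated operators have order $\le-p$ with bounds independent of $t$. Hence $\partial a$ has order $\le-p$.
\end{proof}

\section{Conformal Dirac Spectral Triples}\label{sec:conformal}
In this section, we verify our hypotheses for the main geometric example of~\cite{CM2}.

Let $M^n$ be a closed connected Riemannian spin manifold of even dimension, with Dirac operator $D$. Let $G$ be a group of conformal diffeomorphisms preserving the orientation and the spin structure. The algebra $\cA$ is spanned by the operators $fU_\phi$, where $f\in C^\infty(M)$ and $U_\phi$ is the unitary lift of $\phi\in G$ to spinors. There are positive smooth functions $k_\phi$ such that (see~\cite[\S2]{PW})
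\[
U_\phi DU_\phi^{-1}=k_\phi^{-1/2}Dk_\phi^{-1/2},\qquad\sigma(fU_\phi)=k_\phi fU_\phi.
\]
The triple is $p$-summable for $p>n$.

\begin{proposition}\label{prop:conformal}
Every conformal Dirac spectral triple is regular, with any $J\ge2p$, and $\cB^\infty$ has the simple continuation property. Thus Theorems~\ref{thm:main} and~\ref{thm:CM} apply. Moreover, $\partial(fU_\phi)=2(\log k_\phi)fU_\phi$ modulo operators of order $\le-p$.
\end{proposition}
\begin{proof}
The argument applies equally to the invertible double, for which $f$ is replaced by $f\oplus0$. The operators $a$ and $[D,a]_\sigma$ have order $\le 0$ by the formulas above.

By Seeley~\cite{Se}, $\Delta^s$ is a holomorphic family of classical pseudodifferential operators. As $\Delta$ has scalar principal symbol $|\xi|^2$, the resolvent expansion shows that the symbol component of $\Delta^s$ of degree $2s-j$ is $|\xi|^{2s}$ times a polynomial in $s$ of degree $\le2j$. The same holds for $U_\phi\Delta U_\phi^{-1}$, with $k_\phi^{-2}|\xi|^2$ in place of $|\xi|^2$. For $a=fU_\phi$ we have $\alpha^{2m}(a)=Q(m)U_\phi$, where
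\[
Q(s)=\Delta^sk_\phi^{-2s}f\,(U_\phi\Delta U_\phi^{-1})^{-s}.
\]
In the composition formula the factors exponential in $s$ cancel, and each derivative raises the degree in $s$ by at most one. So the component of degree $-j$ of the symbol of $Q(s)$ is a polynomial in $s$ of degree $\le2j$. On polynomials of degree $<J$, the $J$-th finite difference vanishes and the combination of differences given by $L$ is the derivative at $0$. Therefore, modulo operators of order $\le-J/2$,
\[
(r^2-1)^J\cdot a\equiv0,\qquad L\cdot a\equiv Q'(0)U_\phi=\delta(a)-2(\log k_\phi)a.
\]
This proves regularity and the formula for $\partial$.

For $X,Y\in\cB^\infty$, the operator $XY_w$ is a finite sum of terms $PU_\phi$, with $P$ classical of order $0$. It suffices to show that $\Tr(\Delta^{-z}PU_\phi)$ continues to $\{\re z>-1\}$ with at most simple poles, all in $\frac14\Z$. We can then take $h(z)=\sin4\pi z$.

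For large $\re z$, this trace is the integral of $K_z(x,\phi(x))$ against a smooth matrix-valued density, where $K_z$ is the kernel of $\Delta^{-z}P$. Off the diagonal $K_z$ is entire in $z$, so we may localize near a fixed point of $\phi$. In a chart, taking Fourier transforms of the homogeneous components of the symbol gives
\[
K_z(x,y)=\sum_{j=0}^{n+2}K_{j,z}(x,x-y)+K'_z(x,y).
\]
Here $K_{j,z}(x,u)$ is smooth for $u\ne0$ and homogeneous of degree $2z+j-n$ in $u$. Its poles in $z$ are simple, and occur only where $2z+j-n$ is a nonnegative integer. The remainder $K'_z$ is a meromorphic family of continuous functions on $\{\re z>-1\}$, with at most simple poles in $\frac12\Z$. So its contribution has the required form.

We now choose the chart, centered at the fixed point. If $M$ is not conformally a round sphere, then $G$ preserves a metric in the conformal class, by the Ferrand-Obata theorem~\cite{Fe,Ob}. Thus $\phi$ is an orthogonal linear map in normal coordinates. On the sphere, if $\phi$ has a second fixed point, it is a linear similarity in a stereographic chart. Otherwise $\phi$ is conjugate to $y\mapsto Ay+c$, with $A$ orthogonal and $Ac=c\ne0$. After an inversion it reads
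\begin{equation}\label{eq:parabolic}
\phi(x)=\frac{Ax+|x|^2c}{1+2c\cdot x+|c|^2|x|^2}.
\end{equation}
In each case let $A$ be the linear part of $\phi$, and split $x=x'+x''$ along $\ker(A-1)$ and its orthogonal complement.

If $\phi$ is the identity in the chart, the $K_{j,z}$ contribute nothing for large $\re z$. If $\phi$ is linear and $A\ne1$, use polar coordinates $x''=\rho\theta$ and set $d=1$. In case (\ref{eq:parabolic}), use $x=\rho\theta'+\rho^2\theta''$ with $|\theta|=1$ and set $d=2$. In both situations $\phi(x)-x$ is $\rho^d$ times a smooth function which does not vanish for small $\rho\ge0$. Indeed, in the second one its value at $\rho=0$ is
\[
(A-1)\theta''+|\theta'|^2c-2(c\cdot\theta')\theta',
\]
whose squared norm is $|(A-1)\theta''|^2+|c|^2|\theta'|^4$.

The contribution of $K_{j,z}$ is therefore $\int_0^\infty\rho^{d(2z+j-n)}H_j(\rho,z)\,d\rho$. The function $H_j$ is smooth and compactly supported in $\rho\ge0$, and its poles in $z$ are among those of $K_{j,z}$. Integration in $\rho$ creates simple poles where $d(2z+j-n)$ is a negative integer. At these points $H_j$ is regular. Hence all poles are simple and lie in $\frac14\Z$.
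\end{proof}

\begin{remark}
We do not evaluate the resulting residues in terms of characteristic forms. We also leave open whether, for these particular triples, the uncorrected Ansatz represents $\Ch(D)_\sigma$.
\end{remark}

\section{Necessity of the Logarithm}\label{sec:nogo}
In this section, we show that the logarithm cannot be eliminated from Theorems~\ref{thm:main} and~\ref{thm:CM}. In~\cite{Mo} the degree $0$ component of the Ansatz is $\op{Res}_{z=0}\Gamma(z)\zeta(\gamma a;z)$. It equals $\Pf(\gamma a)$ whenever $\zeta(\gamma a;z)$ is regular at $0$.

\subsection{A conformal deformation}
Let $\cA$ consist of the restrictions of smooth $M_2(\C)$-valued functions to $\{0\}\cup\{1/n:n\ge1\}$. Let $\cH^\pm=\bigoplus_{n\ge1}\C^2$. On the $n$-th summand, $a\in\cA$ acts by $a(1/n)$ in $\cH^+$ and by $a(0)$ in $\cH^-$, and $D_0^\pm$ is multiplication by $n$. This is a $2$-summable ordinary spectral triple. For $\lambda>1$, put $k=\op{diag}(\sqrt\lambda,1)$, $D=kD_0k$ and $\sigma(a)=k^2ak^{-2}$.

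\begin{proposition}
The conformal deformation $(\cA,\cH,D)_\sigma$ satisfies the hypotheses of Theorem~\ref{thm:CM}, but the Ansatz does not compute its index map.
\end{proposition}
\begin{proof}
We have $[D,a]_\sigma=k^2[D_0,a]$ and $\alpha^m(a)=D_0^maD_0^{-m}$. Thus $\alpha^2(a)=a$, and the triple is regular. For $X,Y\in\cB^\infty$, the operator $XY_w$ acts on each $\cH^\pm$ by $H(1/n)$ for some smooth matrix-valued function $H$. Taylor's formula and the continuation of Riemann's zeta function give the simple continuation property.

Let $e(x)$ be the orthogonal projection onto the line through $(\cos(x+\frac\pi4),\sin(x+\frac\pi4))$. Then $q(e)$ is a direct sum of differences of rank one projections. Odd powers of such differences are traceless, so $\ind D_{e,\sigma}=0$ by Lemma~\ref{lem:index}. On the other hand,
\[
\zeta(\gamma e;z)=-\tfrac12(\lambda^{-2z}-1)\sum_{n\ge1}\sin(2/n)\,n^{-2z}
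\]
takes the value $\log\lambda$ at $z=0$. The components (\ref{eq:ansatz}) vanish, as $p=2$. So the Ansatz gives $\log\lambda\ne0$.
\end{proof}

\subsection{A dyadic example}
Let $\T=\R/\Z$, $\cK_n=\ell^2(2^{-n}\Z/\Z)$ and $\cK=\bigoplus_{n\ge0}\cK_n$. Fix $\lambda\in(\sqrt2,2]$. Define operators on $\cK$ by $(S\xi)_0=0$ and
\[
(S\xi)_{n+1}(x)=2^{-1/2}\xi_n(2x),\qquad(V\xi)_n(x)=\xi_n(x-2^{-n}),\qquad(\Lambda\xi)_n=\lambda^n\xi_n.
\]
The unitary $V$ commutes with $S$, $S^*$ and $\Lambda$. Let $\cA$ be the $*$-algebra generated by $S$ and the multiplication operators by functions in $C^\infty(\T)$. Set
\[
\cH^\pm=\cK,\qquad F=\begin{pmatrix}0&V^*\\V&0\end{pmatrix},\qquad D=F\Lambda,\qquad\sigma(a)=\Lambda a\Lambda^{-1}.
\]
Thus $\sigma(S)=\lambda S$, $\sigma(S^*)=\lambda^{-1}S^*$, and $\sigma$ fixes functions. We have $[D,a]_\sigma=\Lambda[F,a]$. This is bounded, because $[V^{\pm1},a]$ has norm $O(2^{-n})$ on $\cK_n$ and changes $n$ by a bounded amount. As $\lambda^2>2$, we obtain a $2$-summable twisted spectral triple. It is regular, since $\alpha^m(a)=F^maF^{-m}$.

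\begin{lemma}\label{lem:dyadic}
Let $X$ belong to the algebra generated by $\cA$, $F$ and $\gamma$. Let $t_n(X)$ be the trace of its compression to $\cK_n\oplus\cK_n$. Then there is an asymptotic expansion $t_n(X)\sim\sum_{j\ge0}c_j(X)2^{(1-j)n}$ as $n\to\infty$. Moreover, $\cB^\infty$ has the simple continuation property.
\end{lemma}
\begin{proof}
Let a function $H\in C^\infty(\T\times\R)$ act on $\cK_n$ by $H(x,2^{-n})$. Then $SH=H'S$, $HS^*=S^*H'$ and $S^*HS=H''$, where
\[
H'(x,t)=H(2x,2t),\qquad H''(x,t)=\tfrac12\sum_{2y=x}H(y,t/2).
\]
Hence the span $\cC$ of the operators $H_1S^iS^{*j}H_2$ is an algebra. It contains $\cA$ and is stable under conjugation by $V^{\pm1}$. So it contains the diagonal blocks of $X$.

On $\cK_n$, the diagonal entries of $H_1S^iS^{*j}H_2$ vanish if $i\ne j$. They equal $2^{-i}(H_1H_2)(x,2^{-n})$ if $i=j\le n$. Riemann sums of smooth periodic functions converge rapidly, so for every $l$ the sum of these entries is
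\[
2^{n-i}\int_\T(H_1H_2)(x,2^{-n})\,dx+O(2^{-nl}).
\]
Taylor's formula in the second variable gives the expansion.

Since $\zeta(X;z)=\sum_nt_n(X)\lambda^{-2nz}$, multiplying it by $h(z)=(1-2\lambda^{-2z})(1-\lambda^{-2z})$ gives a holomorphic function on $\{\re z>-\frac12\}$. Finally, $Y\mapsto Y_w$ only rescales the generators $S$ and $S^*$, so it preserves the algebra under consideration.
\end{proof}

\begin{lemma}\label{lem:proj}
There is a projection $e\in\cA$, independent of $\lambda$, such that $\ind D_{e,\sigma}=-1$.
\end{lemma}
\begin{proof}
Choose a real function $u\in C_c^\infty(\frac18,\frac12)$ such that $\sum_{n\in\Z}u(2^{-n}x)^2=1$ for all $x>0$. For $0\le m<2^n$, let $\epsilon_{n,m}$ be the basis vector of $\cK_n$ at the point $2^{-n}m$. Let $\cK^{(m)}$ be the closed span of the $\epsilon_{n,m}$ with $m$ fixed. For $m\geq1$ we have unit vectors
\[
\xi_m=\sum_nu(2^{-n}m)\epsilon_{n,m}\in\cK^{(m)}.
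\]
View $u$ also as a function on $\T=[0,1)$, and set $e=u^2+\sqrt2\,u(S+S^*)u$. Using the support of $u$, we find $e\epsilon_{n,0}=0$ and $e\epsilon_{n,m}=u(2^{-n}m)\xi_m$ for $m\ge1$. So $e$ is the orthogonal projection onto the closed span of the $\xi_m$.

We have $V^{\pm1}\xi_m\in\cK^{(m\pm1)}$. Thus $V^{-1}eV$, $e$ and $VeV^{-1}$ preserve each $\cK^{(m)}$. They have rank one there for $m\ge0$, $m\ge1$ and $m\ge2$ respectively, and rank zero otherwise. Finite rank projections satisfy $\Tr(P-Q)^3=\op{rank}P-\op{rank}Q$. By Lemma~\ref{lem:index},
\[
\ind D^\pm_{e,\sigma}=\Tr\big(e-V^{\mp1}eV^{\pm1}\big)^3=\mp1.\qedhere
\]
\end{proof}

In this example $\zeta(\gamma a;z)=0$ for all $a\in\cA$, and $p=2$. So the Ansatz and the cochains $[\beta_{2k}]$ vanish, and the whole index comes from the modular term. The example rules out much more than the Ansatz.

\begin{theorem}\label{thm:nogo}
There is no finite collection of constants $b_j$, $b'_i$, integers $l_i\ge0$, and words $W_i$ in the symbols $\gamma$, $D^{\pm1}$, $|D|^{\pm1}$ and $\sigma^j(e)$, $j\in\Z$, such that
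\[
\ind D_{e,\sigma}=\sum_jb_j\Pf\big(\gamma\sigma^j(e)\big)+\sum_ib_i'\bint_{l_i}W_i
\]
holds for all $2$-summable triples satisfying the hypotheses of Theorem~\ref{thm:CM} and all projections $e$ for which the right-hand side is defined.
\end{theorem}
\begin{proof}
Apply such a formula to the projection of Lemma~\ref{lem:proj}. The first sum vanishes. In a word $W$, move all powers of $|D|=\Lambda$ to the right. This gives $W=X(\lambda)\Lambda^d$ with $d\in\Z$. Here $X(\lambda)$ is a Laurent polynomial in $\lambda$ whose coefficients are fixed elements of the algebra in Lemma~\ref{lem:dyadic}. By that lemma,
\[
\zeta(W;z)=\sum_{n\ge0}t_n(X(\lambda))\lambda^{(d-2z)n}
\]
continues meromorphically to $\C$. Its poles are simple, and occur only where $2^{1-j}\lambda^{d-2z}=1$ for some $j\geq0$.

Suppose that $\log\lambda/\log2$ is irrational. Then $z=0$ can be a pole only if $d=0$ and $j=1$, and in that case the residue is $c_1(X(\lambda))/(2\log\lambda)$. The formula would thus give $-1=P(\lambda)/\log\lambda$ for a fixed Laurent polynomial $P$ and a dense set of $\lambda\in(\sqrt2,2]$. This is impossible.
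\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:descent}}\label{app:descent}
All the functions involved are real analytic for real nonzero $r_j$. So it is enough to check the identities at generic real points $(r_0,\dots,r_n)$ with $v=-1$, where $n=2k+1$ and $k\ge0$.

We start with $f$. Put $\Pi=\prod_{j=1}^n(x_{j-1}-x_j)$. In the variables $x_j$, the $j$-th term of $b$ omits $x_j$. Let $E_k[\hat y_j]$ be the divided difference at $y_0,\dots,y_n$ with $y_j$ omitted. For $k\ge1$, the splitting $x_{j-1}-x_{j+1}=(x_{j-1}-x_j)+(x_j-x_{j+1})$ gives
\begin{align*}
bf_{2k}&=\Pi\sum_{j=1}^n(-1)^j\frac{E_k[\hat y_j]-E_k[\hat y_{j-1}]}{x_{j-1}-x_j}\\
&=\Pi\,E_k[y_0,\dots,y_n]\sum_{j=1}^n(-1)^j(x_{j-1}+x_j)=-(x_0+x_n)\,\Pi\,E_k[y_0,\dots,y_n].
\end{align*}
Since $v=-1$, we have $x_{-1}:=r_0x_0=-x_n$. Thus
\[
B_0f_{2k+2}=-(x_0+x_n)\,\Pi\,E_{k+1}[y_n,y_0,\dots,y_n].
\]
The operator $T$ substitutes $(-x_n,x_0,\dots,x_{n-1})$ for $(x_0,\dots,x_n)$ and changes the sign. It therefore preserves the factor $(x_0+x_n)\Pi$ and permutes the $y_j$ cyclically. We also have
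\[
\sum_{j=0}^nE_{k+1}[y_j,y_0,\dots,y_n]=E'_{k+1}[y_0,\dots,y_n]=-E_k[y_0,\dots,y_n],
\]
because $E'_{k+1}+E_k$ is a polynomial of degree $k<n$. Here $E_0=-\log y$. It follows that
\[
Bf_{2k+2}=(x_0+x_n)\,\Pi\,E_k[y_0,\dots,y_n].
\]
For $k\ge1$ this is $-bf_{2k}$. For $k=0$ it is $-\log(y_0/y_1)=-\log r_1^2$.

For $\ell$ we use Lemma~\ref{lem:trans}. Take $\cA=\cB$ to be the free unital algebra on $g_0,\dots,g_n$. For a word $u$, let $r(u)$ be its value under the character $g_j\mapsto r_j$, and set $\bar u=r(u)^{-1}u$. Define $\omega$ on the cyclic rotations of $g_0\cdots g_n$ by
\[
\omega(g_j\cdots g_ng_0\cdots g_{j-1})=\tfrac12\log\big((r_0\cdots r_{j-1})^2\big),\qquad0\le j\le n,
\]
and let $\omega$ vanish on all other words. As $v^2=1$, we get $R(u,u')=\frac12\log(r(u')^2)$ whenever $uu'$ is one of these rotations. Hence, for $i\ge1$ and any words whose product is such a rotation,
\[
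\varphi_{2i}(u_0,\dots,u_{2i})=\ell_{2i}\big(r(u_0),\dots,r(u_{2i})\big).
\]
Evaluate the identity $b\varphi_{2k}+B\varphi_{2k+2}=0$ at $(g_0,\dots,g_n)$. For $k\ge1$ this gives $b\ell_{2k}+B\ell_{2k+2}=0$. For $k=0$ it gives $B\ell_2=-b\varphi_0(g_0,g_1)=-2R(g_0,g_1)=-\log r_1^2$.\qed

\section{Proof of Lemma~\ref{lem:acyclic}}\label{app:acyclic}
The argument adapts Connes' analysis of the operator $B$ in~\cite[Part~II]{Co}. Call an element of $\cF_n$ or $\overline\cF_n$ \emph{reduced} if it vanishes at $r_j=1$ for every $j\ge0$. If $\psi$ is normalized, then $B_0\psi$ and $B\psi$ are reduced. If $\chi$ is reduced, the definitions give
\begin{equation}\label{eq:reduced}
B\chi=0,\qquad B_0b\chi=(1-T)\chi.
\end{equation}

We first lift $\overline\cF_n$ to $\cF_n$. The ring $\overline\cF_n$ has one factor for each sign vector $\varepsilon$ with product $-1$. For each such vector, let $j$ be the first index with $\varepsilon_j=-1$. Eliminating $r_j$ by the relation $v=-1$ identifies the factor with the ring of power series in the other variables. We lift to these power series, and to $0$ on the remaining factors of $\cF_n$. The eliminated variable is never one that can be set equal to $1$. So this lift sends normalized elements to normalized ones, and reduced elements to reduced ones.

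Let $n\ge2$ be even, and suppose that $\psi_i=0$ for $i<n$. Then $B\psi_n=0$. Consider the reduced element
\[
\chi'=-\frac1n\sum_{j=0}^{n-1}jT^jB_0\psi_n\in\overline\cF_{n-1}.
\]
In this degree $T^n=1$, so $(1-T)\sum_jjT^j=\sum_jT^j-n$. As $B\psi_n=0$, we get $(1-T)\chi'=B_0\psi_n$. By (\ref{eq:reduced}), the normalized element $\psi'=\psi_n-b\chi'$ satisfies $B_0\psi'=0$, and so it is reduced. Moreover, $b\psi'=-B\psi_{n+2}$ is reduced. Using (\ref{eq:reduced}) again, we obtain $(1-T)\psi'=B_0b\psi'=0$.

Let $g\in\cF_n$ be the reduced lift of $\psi'$, and put
\[
\chi''(r_0,\dots,r_{n+1})=\frac1{n+1}\,g(r_1,\dots,r_{n+1}).
\]
This element is normalized, and in $\overline\cF_n$ we have $B\chi''=\frac1{n+1}\sum_{j=0}^nT^j\psi'=\psi'$. Therefore $\psi-(b+B)(\chi'+\chi'')$ satisfies the hypotheses of the lemma and vanishes in degrees $\le n$.

We carry out this step for $n=2,4,\dots$ in turn. Each odd degree receives at most two contributions. Their sums, lifted to $\cF_\bullet$, are the required $\chi_{2k-1}$. The element $\chi_1$ is the lift of the first $\chi'$. It is reduced, and so $B\chi_1=0$ in $\cF_0$.\qed

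\begin{thebibliography}{GMR}
\bibitem[Co]{Co} A.~Connes, \emph{Noncommutative differential geometry}, Publ. Math. IH\'ES \textbf{62} (1985).
\bibitem[CM1]{CM1} A.~Connes, H.~Moscovici, \emph{The local index formula in noncommutative geometry}, Geom. Funct. Anal. \textbf{5} (1995), 174--243.
\bibitem[CM2]{CM2} A.~Connes, H.~Moscovici, \emph{Type III and spectral triples}, in: Traces in Number Theory, Geometry and Quantum Fields, Vieweg, 2008, 57--71.
\bibitem[FK]{FK} F.~Fathizadeh, M.~Khalkhali, \emph{Twisted spectral triples and Connes' character formula}, arXiv:1106.6127.
\bibitem[Fe]{Fe} J.~Ferrand, \emph{The action of conformal transformations on a Riemannian manifold}, Math. Ann. \textbf{304} (1996), 277--291.
\bibitem[GMR]{GMR} M.~Goffeng, B.~Mesland, A.~Rennie, \emph{Untwisting twisted spectral triples}, arXiv:1903.02463.
\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
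\bibitem[MY]{MY} M.~Matassa, R.~Yuncken, \emph{Regularity of twisted spectral triples and pseudodifferential calculi}, arXiv:1705.04178.
\bibitem[Mo]{Mo} H.~Moscovici, \emph{Local index formula and twisted spectral triples}, arXiv:0902.0835.
\bibitem[Ob]{Ob} M.~Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.
\bibitem[Pe]{Pe} D.~Perrot, \emph{Quasihomomorphisms and the residue Chern character}, arXiv:0804.1048.
\bibitem[PR]{PR} D.~Perrot, R.~Rodsphon, \emph{An equivariant index theorem for hypoelliptic operators}, arXiv:1412.5042.
\bibitem[PW1]{PW} R.~Ponge, H.~Wang, \emph{Index map, $\sigma$-connections, and Connes-Chern character in the setting of twisted spectral triples}, Kyoto J. Math. \textbf{56} (2016), 347--399.
\bibitem[PW2]{PW2} R.~Ponge, H.~Wang, \emph{Noncommutative geometry and conformal geometry. I. Local index formula and conformal invariants}, arXiv:1411.3701.
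\bibitem[Ro]{Ro} R.~Rodsphon, \emph{Zeta functions, excision in cyclic cohomology and index problems}, arXiv:1309.2536.
\bibitem[Se]{Se} R.~Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.
\end{thebibliography}

\end{document}
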